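\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gd}{\mathcal{G}}
\newcommand{\Fd}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\nk}{\mathfrak{n}}
\newcommand{\rk}{\mathfrak{r}}
\newcommand{\ik}{\mathfrak{i}}
\newcommand{\sll}{\mathfrak{sl}_2(\R)}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prob}{Prob}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
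\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\begin{document}

\title[Weak containment for connected Lie groups]{The weak containment problem for connected Lie groups acting on type I $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected Lie groups for which every action on a separable type I $C^*$-algebra with equal full and reduced crossed products is amenable. They are the groups that contain no copy of $\PSL$ and whose Lie algebra contains no $\sll\ltimes V$ with $V$ abelian, irreducible and non-trivial. Among non-compact simple groups, this leaves exactly the non-trivial coverings of $\SO_0(n,1)$. The counterexamples come from projective representations of $\PSL$ and from affine actions of free groups. The latter also give a counterexample for a totally disconnected group.
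\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and outline}
In \cite{Hul}, A. Hulanicki showed that a locally compact group is amenable exactly when its full and reduced $C^*$-algebras agree. Amenability of actions on $C^*$-algebras was defined by C. Anantharaman-Delaroche for discrete groups \cite{AD87}, and by A. Buss, S. Echterhoff and R. Willett in general \cite{BEW}. Amenable actions have the following property.

\begin{definition}
An action of $G$ on a $C^*$-algebra $A$ has the \textit{weak containment property} if the canonical map $A\rtimes G\to A\rtimes_r G$ is injective.
\end{definition}

The \textit{weak containment problem} asks for the converse. For exact groups acting on commutative algebras, the answer is positive. This is due to M. Matsumura for discrete groups and compact spaces \cite{Mat}, and was extended to the locally compact setting in \cite{BEW}. On the other hand, \cite{BEW} contains a non-amenable action of $\mathrm{PSL}_2(\C)$ on the compact operators that has the weak containment property. The converse thus breaks down as soon as one moves from commutative algebras to type I algebras, and the problem becomes that of deciding for which groups it survives. We know of no non-amenable connected group for which it has been established on this class of algebras.

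This paper solves the problem for all connected Lie groups acting on separable type I algebras. The answer is the following condition.

\begin{definition}\label{adm}
A connected Lie group $G$ is \textit{admissible} if
\begin{enumerate}[(i)]
\item it has no closed subgroup isomorphic to $\PSL$, and
\item its Lie algebra has no subalgebra $\sll\ltimes V$, where $V$ is an irreducible module of dimension at least $2$ with zero bracket.
\end{enumerate}
\end{definition}

Our main result, Theorem \ref{main}, is that \textit{weak containment implies amenability for all actions of $G$ on separable type I $C^*$-algebras if and only if $G$ is admissible}. For instance, the implication holds for $\SL$, $\mathrm{SL}_2(\C)$ and $\mathrm{Spin}(n,1)$. It fails for $\SO_0(n,1)$ and for every non-compact simple group that is not locally isomorphic to some $\SO_0(n,1)$. Condition (ii) recalls the obstruction to the Haagerup property found in \cite[Chapter 4]{CCJJV}. Here, however, semidirect products with Heisenberg groups may be admissible, and the answer is not determined by the Lie algebra.

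Section \ref{counter} constructs counterexamples for the groups that are not admissible. Section \ref{structure} describes the structure of admissible groups, and Section \ref{boundary} turns weak containment into a property of von Neumann algebras that is suited to reductions. Actions with discrete stabilisers are treated in Section \ref{discrete}, by inducing from free subgroupoids. Section \ref{normal} deals with stabilisers whose identity component is normal. These two situations suffice to prove the classification, which is done in Section \ref{classification}.

\subsection{Notations and preliminaries}\label{prelim}
Groups are second countable and Hilbert spaces are separable. We write $\K$ for the compact operators on $\ell^2$, and \textit{ucp} for unital completely positive. The centre $Z(M)$ of a von Neumann algebra with a continuous action of $G$ is written $L^\infty(X)$, where $X$ is a standard Borel $G$-space with a quasi-invariant measure. Tensor and crossed products of von Neumann algebras are weakly closed.

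We use the following facts on non-singular actions \cite{Zim,AEG,ADR}. An action is amenable if almost all its ergodic components are. If $X$ is amenable, then for every compact metrisable $G$-space $B$ there is an equivariant measurable map $X\to\Prob(B)$. Conversely, if such a map exists and the action on $B$ is topologically amenable, then $X$ is amenable. Finally, a second countable locally compact $G$-space that is amenable for every quasi-invariant measure has the weak containment property.

By definition \cite{BEW}, an action $\alpha$ on $A$ is amenable if the constant function $1$ on $G$ can be approximated by compactly supported contractive functions of positive type with values in $Z(A''_\alpha)$. Here $A''_\alpha$ is the weak closure of $A$ in $(A\rtimes G)^{**}$. For separable $A$, it is a product of algebras $\pi(A)''$ coming from covariant representations on separable spaces. Functions of positive type may be composed with equivariant ucp maps, which gives the following criterion.

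\begin{lemma}\label{criterion}
Let $A$ be separable and $B$ a compact, topologically amenable $G$-space. If for every covariant representation $(\pi,u)$ there is an equivariant ucp map $C(B)\to Z(\pi(A)'')$, then the action on $A$ is amenable.
\end{lemma}

\section{Construction of counterexamples}\label{counter}

\subsection{Twisted group algebras}
Let $\omega$ be a Borel multiplier of a group $H$. An $\bar\omega$-representation on $\ell^2$ defines an action of $H$ on $\K$, whose full and reduced crossed products are $\K\otimes C^*(H,\omega)$ and $\K\otimes C^*_r(H,\omega)$.

\begin{proposition}\label{induce}
Let $H$ be a non-amenable closed subgroup of a Lie group $G$, with a multiplier $\omega$ such that $C^*(H,\omega)=C^*_r(H,\omega)$. Then $G$ has a non-amenable action with the weak containment property on a separable continuous trace algebra.
\end{proposition}

\begin{proof}
Let $A=\Ind_H^G\K$, a continuous trace algebra with spectrum $G/H$. Green's Morita equivalence between $A\rtimes G$ and $\K\rtimes H$ matches the kernels of the regular representations \cite{Green,QS}, so $A$ has the weak containment property. An action on a separable type I algebra with Hausdorff spectrum is amenable if and only if the action on the spectrum is \cite{BEW}. The action on $G/H$ is not amenable.
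\end{proof}

\begin{example}\label{psl}
The irreducible unitary representations of $\SL$ in which $-1$ acts non-trivially are all tempered. Hence $C^*(H,\omega)=C^*_r(H,\omega)$ for $H=\PSL$ and the multiplier of this double covering. This is the argument used in \cite{BEW} for $\mathrm{PSL}_2(\C)$.
\end{example}

A second source of such multipliers is given by affine actions.

\begin{proposition}\label{affine}
Let a countable group $\Gamma$ act by automorphisms on a locally compact abelian group $V$, and let $c:\Gamma\to\widehat V$ be a $1$-cocycle. Assume that the action $\gamma\cdot\xi=\gamma\xi+c(\gamma)$ on $\widehat V$ is amenable for every quasi-invariant measure. Then $H=V\rtimes\Gamma$ has a multiplier $\omega$ with $C^*(H,\omega)=C^*_r(H,\omega)$.
\end{proposition}

\begin{proof}
Set $\omega((v,\gamma),(v',\gamma'))=\overline{\langle c(\gamma),\gamma v'\rangle}$. An $\omega$-representation is a pair of unitary representations $U$ of $V$ and $T$ of $\Gamma$ such that
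\[T_\gamma U_vT_\gamma^{-1}=\overline{\langle c(\gamma),\gamma v\rangle}\,U_{\gamma v}.\]
By Fourier transform, this is a covariant representation of $C_0(\widehat V)$ for the affine action. The regular $\omega$-representation is induced from the regular representation of $V$, which is faithful on $C_0(\widehat V)$. The two algebras are therefore $C_0(\widehat V)\rtimes\Gamma$ and $C_0(\widehat V)\rtimes_r\Gamma$.
\end{proof}

\begin{example}
Let $\Gamma=\mathbb F_2$ and let $\widehat V$ be the discrete group of finite $1$-chains modulo $2$ on its Cayley tree. Let $c(\gamma)$ be the segment from $e$ to $\gamma$. The map $\xi\mapsto\partial\xi+\delta_e$ sends $\widehat V$ equivariantly to finite sets of vertices of odd cardinality, so the affine action is free. Thus the totally disconnected group $V\rtimes\mathbb F_2$, in which $V$ is compact, open and normal, has a non-amenable action on $\K$ with the weak containment property.
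\end{example}

\subsection{Affine actions of free groups}

\begin{proposition}\label{pingpong}
Let $V$ be an irreducible real $\SL$-module of dimension $d\geq2$. Some discrete non-abelian free subgroup $\Gamma$ of $\SL$ has an affine action on $V$, with the given linear part, that is amenable for every quasi-invariant measure.
\end{proposition}

\begin{proof}
For $d=3$, G. A. Margulis constructed such actions that are even proper \cite{Mar}. Let $d\neq3$ and $k=\lfloor d/2\rfloor$, so that $3k>d$. View $V$ as the space of binary forms of degree $d-1$. Choose hyperbolic elements $a,b$ with four distinct eigendirections, and let $s,t$ range over $\{a^{\pm1},b^{\pm1}\}$. Let $\ell_s$ be a linear form expanded by $s$ as an eigenvector. Denote by $E_s$ the sum of the expanding eigenspaces of $s$ in $V$, and by $F_s$ the sum of the others. They consist of the multiples of $\ell_s^{\,d-k}$ and of $\ell_{s^{-1}}^{\,k}$ respectively. Counting zeros shows that $E_s\subset F_{s^{-1}}$, that $E_s\cap F_t=0$ for $t\neq s^{-1}$, and that any three of the $F_s$ intersect trivially.

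Let $a$ and $b$ act affinely, with fixed points $p_a=p_{a^{-1}}$ and $p_b=p_{b^{-1}}$. Any three letters include a pair $s,s^{-1}$, and
\[\dim\big((F_s\cap F_{s^{-1}})+F_t\big)\leq(d-2k)+(d-k)<d.\]
For generic $p_b-p_a$, no three of the affine subspaces $p_s+F_s$ meet. Neither do their closures in $\mathbb P=\mathbb P(V\oplus\R)$. Choose open neighbourhoods $O_s$ of these closures with no triple intersection, and with $\overline{O_t}\cap\mathbb P(E_s)=\emptyset$ for $t\neq s^{-1}$. High powers of $s$ send $\mathbb P\setminus O_s$ into any given neighbourhood of $\mathbb P(E_s)$. After replacing $a,b$ by such powers, they freely generate a discrete group $\Gamma$, and
\[x\notin O_s\quad\Longrightarrow\quad s\cdot x\in O_{s^{-1}}\ \text{ and }\ s\cdot x\notin O_t\ \text{ for }t\neq s^{-1}.\]

Given $x\in V$, draw an arrow from $\gamma$ to $s\gamma$ in the Cayley tree whenever $\gamma\cdot x\notin O_s$. Every vertex emits at least two arrows, and no edge carries two. A vertex that receives an arrow emits arrows along its three other edges. Let $K_x$ be the set of vertices that receive no arrow. The path joining two of them carries no arrow, since an arrow would propagate to one of its ends. Hence $K_x$ is convex, with degrees at most $2$.

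If $K_x$ is non-empty, it is a point, a segment, a ray or a line, and has one or two extremities in $\Gamma\cup\partial\Gamma$. If it is empty, following the arrows backwards leads to an end that does not depend on the starting vertex. Replacing $x$ by $\gamma\cdot x$ translates the whole picture by $\gamma^{-1}$ on the right. We obtain an equivariant Borel map $V\to\Prob(\Gamma\cup\partial\Gamma)$. This concludes the proof, because $\Gamma$ acts amenably on its compactified tree.
\end{proof}

\begin{theorem}\label{negative}
A connected Lie group that is not admissible has a non-amenable action with the weak containment property on a separable continuous trace algebra.
\end{theorem}

\begin{proof}
If (i) fails, use Example \ref{psl} and Proposition \ref{induce}. Assume that $\g$ contains $\sll\ltimes V$. Take $\Gamma$ as in Proposition \ref{pingpong} for the module $\widehat V$, and lift it to the universal covering of $\SL$. This gives a homomorphism $V\rtimes\Gamma\to G$. The algebra $\sll\ltimes V$ is perfect and acts faithfully on $\g$. It therefore generates a closed subgroup of $\mathrm{GL}(\g)$, isomorphic to $V\rtimes\SL$ or $V\rtimes\PSL$. So $V\rtimes\Gamma\to G$ is injective and proper, as it becomes so after composition with $\Ad$. Propositions \ref{affine} and \ref{induce} now apply.
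\end{proof}

\section{Structure of admissible groups}\label{structure}

Throughout this section $G$ is admissible.

\begin{lemma}\label{factors}
Every non-compact simple subalgebra of $\g$ is isomorphic to some $\so(n,1)$.
\end{lemma}

\begin{proof}
A simple algebra of real rank at least $2$ contains $\mathfrak{sl}_3(\R)$ or $\mathfrak{sp}_4(\R)$, hence $\sll\ltimes\R^2$ or $\sll\ltimes\R^3$ \cite[Chapter 1]{BHV}. A simple algebra of rank $1$ other than $\so(n,1)$ contains $\mathfrak{su}(2,1)$. The subgroup $\SO_0(2,1)\simeq\PSL$ of $\mathrm{SU}(2,1)$ lifts to the universal covering, because its circle $\SO(2)$ lies in $\mathrm{SU}(2)$. It would thus embed in $G$, and its image would be closed, as is any semisimple analytic subgroup with finite centre.
\end{proof}

\begin{notation}\label{notB}
By Lemma \ref{factors}, $G$ maps with amenable kernel onto a product of groups $\SO_0(n_i,1)$. We set $B_G=\prod_i\partial\Hy^{n_i}$. This compact homogeneous space of $G$ has amenable stabilisers, so the action on it is topologically amenable.

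For a closed subgroup $H$, let $\s$ be the sum of the non-compact simple factors of a Levi subalgebra of $\h$, and $\h^\natural$ the ideal generated by $\s$. We denote by $H^\natural$ the closure of the corresponding analytic subgroup. It is characteristic in $H$, the quotient $H^0/H^\natural$ is amenable, and $(H^\natural)^\natural=H^\natural$.
\end{notation}

\begin{lemma}\label{struct}
Let $L=H^\natural$, and let $\z$ be the centre of its Lie algebra $\mathfrak l$.
\begin{enumerate}[(a)]
\item The commutator subgroup of $L$ is dense, and $\Ad(L)$ is the identity component of a real algebraic subgroup of $\mathrm{GL}(\mathfrak l)$.
\item One has $\mathfrak l=\s\oplus W\oplus\z$, where $W$ is an $\s$-module without invariant vectors and $[W,W]\subset\z$.
\item For every submodule $W_1\subset W$, the form $\ell([\cdot,\cdot])$ is non-degenerate on $W_1$ for generic $\ell\in\z^*$.
\item The radical of $L$ acts trivially on $B_G$.
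\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=[\s,\mathrm{rad}\,\h]$ and let $\nk$ be the nilpotent algebra it generates. Since $\h$ is spanned by $\s$, $W$ and the centraliser of $\s$, we have $\h^\natural=\s\ltimes\nk$. This algebra is perfect. Its image in $\mathfrak{gl}(\mathfrak l)$ is therefore algebraic and generates a closed subgroup. This proves (a), and shows that $\mathfrak l=\h^\natural+\z$.

By (ii), an abelian ideal of $\h^\natural$ is centralised by every copy of $\sll$ in $\s$, hence by $\s$. Its centraliser is an ideal, so it is central. If $\nk$ had nilpotency class at least $3$, the next to last non-zero term of its lower central series would be abelian and not central. So $[\nk,\nk]$ is abelian, hence central, which gives (b).

For (c), choose $\ell$ such that the form has maximal rank on $W_1$. Its kernel $W_0$ is a submodule. If $\ell'([W_0,W_0])\neq0$ for some $\ell'$, then $\ell+t\ell'$ has larger rank for small $t\neq0$. So $W_0$ is abelian, and $W_0=0$ by (ii).

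Finally, a subalgebra of $\so(n,1)$ with a non-compact simple factor is conjugate to $\so(m,1)\oplus\mathfrak k$ with $\mathfrak k\subset\so(n-m)$ \cite{CG}. The image of $L$ in each $\SO_0(n_i,1)$ is thus trivial or simple, whence (d).
\end{proof}

\begin{notation}\label{heis}
Let $R$ be a closed connected solvable normal subgroup of $L$. Its Lie algebra has the form $\rk=W_1\oplus\z_1$ with $W_1\subset W$ and $\z_1\subset\z$. We set $Z_1=\exp\z_1$. Let $\widetilde R$ be a central extension of $R$ by $\T$ whose class in $H^2(\rk,\R)$ is $\s$-invariant. We denote by $\widetilde Z_1$ the preimage of $Z_1$, by $C$ the centre of $\widetilde Z_1$, and by $\Omega$ the set of characters of $C$ that restrict to the identity on $\T$. Characters of $Z_1$ act on $\Omega$ by multiplication.
\end{notation}

\begin{lemma}\label{regular}
The group $C$ is central in $\widetilde R$, and $\widetilde R/C$ is the vector group $(\widetilde Z_1/C)\times W_1$. Call $\chi\in\Omega$ \emph{regular} if the commutator form it defines on $\widetilde R/C$ is non-degenerate. There is a character $\psi$ of $Z_1$ such that, for every $\chi\in\Omega$, the character $\chi\psi^k$ is regular for all but at most $\dim W_1$ integers $k$.
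\end{lemma}

\begin{proof}
By complete reducibility, the class of the extension contains an $\s$-invariant cocycle, which must vanish on $W_1\times\z_1$. Thus $\widetilde\rk=W_1\oplus\widetilde\z_1$ with $[W_1,\widetilde\z_1]=0$. By the Jacobi identity, $[W_1,W_1]$ lies in the centre of $\widetilde\z_1$. The abelian group $\widetilde Z_1/C$ is a vector group, being the quotient of a connected nilpotent group by its centre. So is $R/Z_1$, because its maximal torus is fixed by $\s$. This proves the first assertion.

The commutator form is the orthogonal sum of a fixed symplectic form on $\widetilde Z_1/C$ and of $d\chi([\cdot,\cdot])$ on $W_1$. Differentials of characters of $Z_1$ are Zariski dense in $\z_1^*$. By Lemma \ref{struct}(c), we may choose $\psi$ with $d\psi([\cdot,\cdot])$ non-degenerate on $W_1$. The determinant of $(d\chi+k\,d\psi)([\cdot,\cdot])$ is then a polynomial in $k$ of degree $\dim W_1$.
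\end{proof}

By the Stone--von Neumann theorem, a regular $\chi$ is the central character of a unique irreducible representation of $\widetilde R$.

\section{Boundary maps}\label{boundary}

In this section, $G$ is any locally compact group acting on a compact metrisable space $B$.

\begin{definition}
Let $\alpha$ be an action of $G$ on a von Neumann algebra $M$. A \textit{boundary map} is an equivariant ucp map $C(B)\to M$. It is \textit{central} if it takes values in $Z(M)$. A \textit{perturbation} of $\alpha$ is an action $\Ad v_g\circ(\alpha_g\otimes\mathrm{id})$ on $M\otimes\Bd(\mathcal H)$, where $v$ is a strongly continuous unitary cocycle. We say that $(M,G)$ has \textit{property} (C) if all perturbations have boundary maps.
\end{definition}

The link with weak containment is an extension argument of \cite{Mat,BEW}.

\begin{proposition}\label{arveson}
If $A$ has the weak containment property, then $(\pi(A)',G)$ has property \emph{(C)} for every non-degenerate covariant representation $(\pi,u)$.
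\end{proposition}

\begin{proof}
A perturbation of $\Ad u$ is the action on the commutant of the covariant representation $(\pi\otimes1,v(u\otimes1))$. It therefore suffices to find a boundary map for $\pi(A)'$. By hypothesis, $(\pi,u)$ defines a representation of the multiplier algebra of $A\rtimes_rG$. Arveson's theorem extends it to a ucp map on the multiplier algebra of $(A\otimes C(B))\rtimes_rG$. The multiplicative domain of the extension contains $A$ and $G$, so its restriction to $C(B)$ is equivariant and commutes with $\pi(A)$.
\end{proof}

\begin{lemma}\label{perm}
Assume that $(M,G)$ has property \emph{(C)}. Then so do:
\begin{enumerate}[(a)]
\item $(Me,G)$, for a non-zero invariant central projection $e$;
\item $(M_0,H)$, if $M=\Ind_H^GM_0$ for a closed subgroup $H$;
\item $(M,L)$, for a closed normal subgroup $L$;
\item $\big((M\otimes\Bd(L^2(G)))^I,G/I\big)$, for a closed normal subgroup $I$ acting trivially on $B$, where $G$ acts by $\alpha\otimes\Ad\lambda$;
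\item the Maharam extension $(M\otimes L^\infty(\R),G)$, in which $\R$ is translated by the logarithm of the Radon--Nikodym cocycle of $Z(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend a cocycle by $1$ on $M(1-e)$. For the other statements, we absorb $\Bd(\mathcal H)$ into the algebra.

Let $H$ be a closed subgroup, $j:G/H\to G$ a Borel section and $\kappa(g,c)=j(gc)^{-1}gj(c)$. In case (b), let $v$ be a cocycle for $H$ and $\alpha^v$ the perturbed action on $M_0$. The unitaries $v_{\kappa(g,c)}$ exhibit $\Ind_H^G(M_0,\alpha^v)$ as a perturbation of $M$. A boundary map for it takes values in elements on which $G$ acts norm continuously. These are continuous functions $G\to M_0$, and evaluation at the identity gives a boundary map for $\alpha^v$.

In case (c), let $v$ be a cocycle for $L$. Identify $\Ind_L^G(M,\alpha^v)$ with $M\otimes L^\infty(G/L)$ by sending $F$ to $c\mapsto\alpha_{j(c)}(F(j(c)))$. The induced action then extends to a perturbation of $\alpha$ on $M\otimes\Bd(L^2(G/L))$. Its cocycle at $g$ is translation by $g$, followed by multiplication by $\alpha_{j(gc)}(v_{\kappa(g,c)})$ at the point $gc$. Take a boundary map for this perturbation, and average it under conjugation by the abelian group of unitaries of $L^\infty(G/L)$. Since $L$ fixes these unitaries, the result is an $L$-equivariant ucp map into $\Ind_L^G(M,\alpha^v)$. It disintegrates over $G/L$ into $L$-equivariant maps $\Phi_g:C(B)\to M$, where $g=j(c)$ and $l$ acts on $M$ by $\alpha^v_{g^{-1}lg}$. For any such $g$, the map $f\mapsto\Phi_g(g.f)$ is a boundary map for $\alpha^v$.

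In case (d), a cocycle of $G/I$ in the fixed point algebra is a cocycle of $G$ that is trivial on $I$. A boundary map for the resulting perturbation of $M$ has $I$-invariant values.

In case (e), a perturbation of the Maharam extension is the restriction of a perturbation of $\alpha$ on $M\otimes\Bd(L^2(\R))$. The latter multiplies each character $r\mapsto e^{itr}$ by a central unitary, so it commutes with conjugation by these characters. Averaging over $t$ with an invariant mean sends a boundary map into $M\otimes L^\infty(\R)$.
\end{proof}

\begin{remark}\label{fixed}
The algebra in (d) is isomorphic to $(M\rtimes I)\otimes\Bd(L^2(I\backslash G))$. It contains the right translations of $G$, which therefore act trivially on its centre. It follows that this centre is $Z(M\rtimes I)$ with the conjugation action of $G$.
\end{remark}

\section{Discrete stabilisers}\label{discrete}

\subsection{Free subgroupoids}
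A subgroupoid of a countable Borel groupoid is called \textit{free} if it contains all units and is freely generated by a Borel set of arrows. The next statement is a measurable Tits alternative. It is close to L. Bowen's theorem on hyperbolic equivalence relations \cite{Bow}, but we need to allow isotropy and non-proper actions. The proof uses stationary measures in the manner of Furstenberg. We write $\overline\Hy=\Hy^n\cup\partial\Hy^n$ and fix $o\in\Hy^n$.

\begin{proposition}\label{tits}
Let $\Gd$ be a countable Borel groupoid preserving a probability measure $\nu$ on its unit space $Y$, and $c:\Gd\to\mathrm{Isom}(\Hy^n)$ a Borel homomorphism. Assume that no invariant set of positive measure has an equivariant map to $\Prob(\partial\Hy^n)$. Then the product of $\Gd$ with the pair groupoid of $\{0,1\}$ has a free subgroupoid $\Fd$ with no $\Fd$-equivariant map $Y\times\{0,1\}\to\Prob(\partial\Hy^n)$.
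\end{proposition}

\begin{proof}
Let $\Gamma$ be a countable group of bisections covering $\Gd$, and $p$ a symmetric probability measure of full support on $\Gamma$. On measurable fields $m:Y\to\Prob(\overline\Hy)$, define
\[(Pm)_y=\sum_\gamma p(\gamma)\,c(\gamma,y)^{-1}m_{\gamma y}.\]
Let $m$ be a weak$^*$ limit point of the Ces\`aro averages of $P^k\delta_o$, so that $Pm=m$.

We claim that almost every $m_y$ is a non-atomic measure on $\partial\Hy^n$. The function $(y,\xi)\mapsto m_y(\{\xi\})$ on $Y\times\partial\Hy^n$ is square integrable for $\nu$ times counting measure. The group $\Gamma$ preserves this measure, and the function is the $p$-average of its translates. By strict convexity it is invariant. The atomic part of $m$ on the boundary is therefore equivariant, so it vanishes. The same argument applies to $(y,z)\mapsto m_y(\mathrm{Ball}(z,1))$ in $L^2(Y\times\Hy^n)$. Where this function is not zero, it defines an equivariant field of probability measures on $\Hy^n$. Integrating visual measures would give such a field on the boundary. This proves the claim.

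By Mazur's lemma, a sequence of convex combinations of the $P^k\delta_o$ converges to $m$ almost everywhere. Thus there are symmetric probability measures $p_j$ on $\Gamma$ such that the law of $c(\gamma,y)^{-1}o$ under $p_j$ tends to $m_y$ for almost every $y$.

Draw $\gamma_1,\gamma_2,\gamma_3$ independently with law $p_j$. Join $(y,0)$ to $(\gamma_iy,1)$ by the arrow of $\gamma_i$ at $y$. In this graph the vertices have total measure $2$ and the edges have total measure $3$. To the edges at $(y,0)$ we attach the three points $c(\gamma_i,y)^{-1}o$, and to those at $(y,1)$ the points $c(\gamma_i^{-1},y)^{-1}o$. Call a vertex \textit{good} if its three points are at distance more than $\rho$ from $o$ and make pairwise angles greater than $\delta$ at $o$. By the claim, we can fix $\delta>0$ so that, for any $\rho$ and all large $j$, the expected measure of the other vertices is less than $1/3$.

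For $z\neq o$, let $D(z)$ be the closure in $\overline\Hy$ of the half-space of points at least as close to $z$ as to $o$. Choose $\rho$ so large that the three half-spaces at a good vertex are disjoint. Then fix $\gamma_1,\gamma_2,\gamma_3$ for which the vertices that are not good have measure less than $1/3$. The set $\mathcal E$ of edges with two good ends has measure greater than $2$. Let $\Fd$ be the subgroupoid it generates.

If an edge has image $g$ under $c$, the points attached to its ends are $g^{-1}o$ and $go$, and
\[D(g^{-1}o)\cup g^{-1}D(go)=\overline\Hy.\tag{$\dagger$}\]
Consider a non-empty reduced path in $\mathcal E$, and transport the forward half-spaces of its edges to its origin. By $(\dagger)$ and disjointness, each contains the next. So if the path has image $g$ under $c$, the point $g^{-1}o$ lies in the first half-space, which does not contain $o$. The path is not a unit, and $\Fd$ is free.

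Suppose that $m'$ is an $\Fd$-equivariant field of probability measures. By $(\dagger)$, the masses of the two half-spaces of an edge of $\mathcal E$ add up to at least $1$. At a good vertex, the masses of the three half-spaces add up to at most $1$. Integration shows that $\mathcal E$ has measure at most $2$, a contradiction.
\end{proof}

\subsection{Central boundary maps}

\begin{proposition}\label{Dcase}
Let a unimodular Lie group $G$ act isometrically on finitely many real hyperbolic spaces, and let $B$ be the product of their boundaries. Let $M$ be of type I with centre $L^\infty(X)$. Assume that $(M,G)$ has property \emph{(C)} and that almost all stabilisers in $X$ are discrete. Then $M$ has a central boundary map.
\end{proposition}

\begin{proof}
We look for an equivariant map $X\to\Prob(B)$. Taking product measures reduces to the case $B=\partial\Hy^n$. A central boundary map for the Maharam extension yields one for $M$, by averaging over the translations of $\R$. By Lemma \ref{perm}(e), we may thus assume that $X$ has an invariant $\sigma$-finite measure. We may also assume that $M=L^\infty(X)\otimes\Bd(\ell^2)$. The action is then given by a Borel cocycle $\beta:G\times X\to\mathrm{PU}(\ell^2)$, which can be taken strict over a conull set $X'$ \cite[Appendix B]{Zim}.

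Let $Y$ be a lacunary Borel set meeting every orbit \cite{FHM,Kec}. Since stabilisers are discrete, $\Gd=\{(g,y):y,gy\in Y\}$ is a countable Borel groupoid. Near $Y$, the measure of $X$ is the product of Haar measure with a $\sigma$-finite measure $\nu$ on $Y$. This measure is $\Gd$-invariant by unimodularity, and an invariant subset of $X$ is null exactly when its trace on $Y$ is. After translating $Y$ by a generic element and discarding null sets, we have $Y\subset X'$. Choose a Borel map $t:X\to G$ with $t(x)^{-1}x\in Y$, and set
\[r(g,x)=\big(t(gx)^{-1}g\,t(x),\,t(x)^{-1}x\big)\in\Gd.\]
Then $\beta$ is cohomologous to $\beta\circ r$, and we replace it by the latter.

Let $\Sigma$ be the central extension of $\Gd$ by $\T$ obtained by pulling back $\mathrm U(\ell^2)$ along $\beta$. By a \textit{twisted representation} we mean a unitary representation of $\Sigma$ on a Borel field of non-zero Hilbert spaces $\mathcal H_y$, in which $\T$ acts by scalar multiplication. We claim that
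\[\text{each one has an equivariant field of ucp maps }\Phi_y:C(B)\to\Bd(\mathcal H_y).\tag{$*$}\]
By tensoring with $\ell^2$ and compressing afterwards, we may assume that $\mathcal H_y=\ell^2$. Let $b'$ be the given representation and $b$ the tautological one. Then $b'b^{-1}$ is a function on $\Gd$. Composed with $r$, it defines a unitary cocycle in $M$, which is Borel and hence continuous. A boundary map for this perturbation disintegrates over $X$. It can be made strictly equivariant on an invariant conull set \cite[Proposition B.5]{Zim}, and restricting it to $Y$ proves $(*)$.

Property $(*)$ passes to the reduction of $\Gd$ to any set of positive measure. Indeed, a twisted representation of the reduction extends to the saturation of that set, and one can use $b$ elsewhere. It is also unchanged by taking a product with a finite pair groupoid.

Moreover, $(*)$ provides an equivariant map to $\Prob(B)$ for every free subgroupoid $\Fd$. To see this, lift the generators of $\Fd$, and so embed $\Fd$ in $\Sigma$. Let $\mathcal H_y$ be the space of functions on the arrows of $\Sigma$ with range $y$ that satisfy
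\[\xi(\zeta\sigma\varphi)=\zeta^{-1}\xi(\sigma)\qquad(\zeta\in\T,\ \varphi\in\Fd)\]
and are square summable modulo $\T\Fd$. Left translation is a twisted representation. The unit vectors $\xi_y$ supported on $\T\Fd$ and equal to $1$ on $\Fd$ form an $\Fd$-invariant section. The states $f\mapsto\langle\Phi_y(f)\xi_y,\xi_y\rangle$ give the required map.

Suppose now that there is no $\Gd$-equivariant map $Y\to\Prob(B)$. Remove an invariant set that carries such a map and is maximal modulo null sets. Then reduce to a set of finite positive measure in the complement. The resulting groupoid satisfies the hypothesis of Proposition \ref{tits}, whose conclusion contradicts the previous paragraph. Hence an equivariant map exists on $Y$, and it extends to $X$.
\end{proof}

\section{Normal stabilisers}\label{normal}

We return to an admissible group $G$, and take $B=B_G$. If a group acts on $M=L^\infty(X)\otimes\Bd(\ell^2)$ and fixes the centre, its action is a Borel field of projective representations $\beta_x$.

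\subsection{The non-amenable case}
Let $S_1$ be the universal covering of $\SO_0(m,1)$, $m\geq2$. Its centre is cyclic, and \textit{all characters of the centre but one occur in a non-tempered irreducible unitary representation}. For $m\geq3$ the centre has order $2$, and one takes the trivial representation. For $m=2$ one takes the complementary series of \cite{Puk}, which exist unless the generator of the centre acts by $-1$. Condition (i) will allow us to avoid the exceptional character.

\begin{lemma}\label{nontempered}
Let $L=H^\natural$ be non-trivial. Every action of $L$ on $\Bd(\ell^2)$ has a perturbation without boundary map.
\end{lemma}

\begin{proof}
The action defines a central extension $\widetilde L$ of $L$ by $\T$. Its perturbations correspond to the representations of $\widetilde L$ in which $\T$ acts by scalar multiplication. Use Notation \ref{heis}, with $R$ the radical of $L$ and $\widetilde R$ its preimage. Let $S=S_1\times\dots\times S_q$ be the simply connected group with Lie algebra $\s$, and $s\mapsto\bar s$ its natural homomorphism to $\widetilde L$. The preimage $F$ of $\widetilde R$ is discrete and normal, hence central in $S$. For $z\in F$, the image of $\bar z$ in $R/Z_1=W$ is fixed by $S$, so $\bar z\in\widetilde Z_1$. Since $S$ centralises $\widetilde Z_1$, we get $\bar z\in C$. Thus
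\[\widetilde L=(S\ltimes\widetilde R)/\{(z,\bar z^{-1}):z\in F\}.\]

Let $\chi\in\Omega$ be regular, and $\tau_\chi$ the corresponding irreducible representation of $\widetilde R$. It extends to $S\ltimes\widetilde R$, with $S$ acting by a multiple $\mu_\chi$ of the Weil representation of the symplectic space $(W,d\chi([\cdot,\cdot]))$. An element $z\in F$ acts trivially on $W$, so $\mu_\chi(z)=\pm1$. This sign is determined by the homotopy class of a loop in the symplectic group. It does not change when the form is deformed through $S$-invariant symplectic forms. If $\sigma$ is an irreducible representation of $S$, then $\mu_\chi\tau_\chi\otimes\sigma$ descends to $\widetilde L$ provided $F$ acts in $\sigma$ by the character
\[\kappa_\chi(z)=\chi(\bar z)\,\mu_\chi(z)^{-1}.\]

We can arrange for $\kappa_\chi$ to extend to a character of the centre of $S$ that is not exceptional on the centre $\langle z_1\rangle$ of $S_1$. If $z_1\notin F$, the extensions of $\kappa_\chi$ take at least two values at $z_1$. Suppose that $z_1\in F$. Then $\bar z_1\notin\T$, since otherwise $L$ would contain $\SO_0(m,1)$, hence $\PSL$. Choose a character $\eta$ of $C/\T$ with $\eta(\bar z_1)\neq1$. The form $(d\chi+t\,d\eta)([\cdot,\cdot])$ is non-degenerate for all but finitely many real $t$. For large integers $k$, the characters $\chi\eta^k$ are therefore regular and give the same sign at $z_1$. Two consecutive ones give different values of $\kappa(z_1)$, and one of them is suitable.

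We may thus take $\sigma$ non-tempered. The radical acts trivially on $B$, so a boundary map for $\mu_\chi\tau_\chi\otimes\sigma$ commutes with $\tau_\chi(\widetilde R)$. It is then a boundary map for $\sigma$. By Stinespring's theorem, $\sigma$ is contained in the unitary part of a covariant representation of $(C(B),S)$. But $S$ maps to $\prod_i\SO_0(n_i,1)$ with central kernel and closed image, so it acts amenably on $B$. All such representations are therefore tempered, a contradiction.
\end{proof}

\begin{proposition}\label{inner}
If $L=H^\natural$ is non-trivial and acts on $M=L^\infty(X)\otimes\Bd(\ell^2)$ fixing the centre, then $(M,L)$ does not have property \emph{(C)}.
\end{proposition}

\begin{proof}
The pairs $(\beta,v)$ formed by an action of $L$ on $\Bd(\ell^2)$ and a cocycle for $\beta\otimes\mathrm{id}$ in $\Bd(\ell^2\otimes\ell^2)$ form a Polish space, for uniform convergence on compact sets. By compactness of the set of ucp maps, the pairs whose perturbation has a boundary map form a closed subset. By Lemma \ref{nontempered} and the Jankov--von Neumann selection theorem, there is a measurable field $v_x$ such that $(\beta_x,v_x)$ avoids this subset. It defines a cocycle in $M\otimes\Bd(\ell^2)$. A boundary map for it would disintegrate into boundary maps for almost all $(\beta_x,v_x)$.
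\end{proof}

\subsection{The amenable case}

\begin{proposition}\label{solvable}
Let $L=H^\natural$ act on $M=L^\infty(X)\otimes\Bd(\ell^2)$ with property \emph{(C)}. Assume that almost all stabilisers have the same identity component $I$, an amenable normal subgroup of $L$. Assume also that the classes in $H^2(\ik,\R)$ of the projective representations $\beta_x$ of $I$ are $\s$-invariant. Then $M$ has a central boundary map.
\end{proposition}

\begin{proof}
Since $\s$ has no compact factor, $I$ lies in the radical of $L$. We use Notation \ref{heis} with $R=I$, for the extensions opposite to those defined by the $\beta_x$. Over $x$, the algebras $M\rtimes I$ and $M\rtimes Z_1$ are the tensor products of $\Bd(\ell^2)$ with the corresponding twisted group von Neumann algebras. In particular,
\[Z(M\rtimes Z_1)=\int_X^\oplus L^\infty(\Omega_x)\,dx,\]
and this algebra is central in $M\rtimes I$ by Lemma \ref{regular}. Let $e$ be the indicator function of the regular characters. It is $L$-invariant, since regularity is preserved by the isomorphisms of extensions that $L$ induces. By the Stone--von Neumann theorem, $(M\rtimes I)e$ is of type I with centre $Z(M\rtimes Z_1)e$.

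Lemma \ref{perm}(a),(d) and Remark \ref{fixed} give a type I algebra with this centre, on which $L/I$ acts with property (C). The centre contains an equivariant unital copy of $L^\infty(X)$, so the stabilisers in $L/I$ are discrete. The group $L/I$ is unimodular by Lemma \ref{struct}(a). Proposition \ref{Dcase} therefore gives an $L$-equivariant completely positive map
\[\Phi:C(B)\to Z(M\rtimes Z_1),\qquad\Phi(1)=e.\]

As $Z_1$ is central in $L$, the dual action $\theta$ on $M\rtimes Z_1$ commutes with $L$. Averaging $\theta$ with an invariant mean gives an $L$-equivariant conditional expectation $E:M\rtimes Z_1\to M$, which maps centre to centre. With $\psi$ as in Lemma \ref{regular}, we have $\sum_{k=1}^N\theta_\psi^k(1-e)\leq\dim W_1$ for all $N$. Hence $E(e)=1$, and $E\circ\Phi$ is a central boundary map.
\end{proof}

\section{The classification theorem}\label{classification}

\begin{theorem}\label{main}
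For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}[(1)]
\item Every action of $G$ on a separable type I $C^*$-algebra that has the weak containment property is amenable.
\item The same holds for separable continuous trace algebras.
\item The group $G$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{negative}. Let $G$ be admissible and act with the weak containment property on a separable type I algebra $A$. Set $B=B_G$. By Lemma \ref{criterion}, we must find a central boundary map for $M=\pi(A)'$, for each covariant representation $(\pi,u)$. We will use the following observation twice. If $L$ is closed and normal in $H$ with amenable quotient, then a central boundary map for $L$ yields one for $H$. Indeed, $H/L$ acts affinely on the compact convex set of such maps.

\smallskip
\textit{Reduction to an ergodic action of $G^\natural$.} Weak containment passes to a closed normal subgroup $L$. To see this, induce a covariant representation of $(A,L)$ to $G$ and restrict it to $L$. The result is the integral of a continuous field of conjugates of the original representation, so it weakly contains it. On the other hand, regular representations of $(A,G)$ restrict to regular representations of $(A,L)$. By the observation, we may therefore replace $G$ by $G^\natural$, which has the same space $B$. By Section \ref{prelim}, it suffices to treat the components of $(\pi,u)$ over $Z(M)^G$. So we assume that $G=G^\natural$ acts ergodically on $Z(M)=L^\infty(X)$. The algebra $M$ is of type I, and has property (C) by Proposition \ref{arveson}.

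\smallskip
\textit{A minimal algebraic subgroup.} This step follows Zimmer's construction of algebraic hulls \cite{Zim}. By Lemma \ref{struct}(a), $\Ad(G)$ is the identity component of a real algebraic group $\mathbf G$. Let $\mathbf H\subset\mathbf G$ be minimal among the real algebraic subgroups for which there is an equivariant map $X\to G/H$, where $H=\Ad^{-1}(\mathbf H)$. Then $\Ad(H)$ is Zariski dense and of finite index in $\mathbf H$. We have $M=\Ind_H^GM_0$ \cite[Section X.4]{Tak}, where $M_0$ is of type I and $H$ acts ergodically on its centre $L^\infty(X_0)$. By Lemma \ref{perm}(b), $(M_0,H)$ has property (C). After stabilising, $M_0=L^\infty(X_0)\otimes\Bd(\ell^2)$.

Every equivariant Borel map from $X_0$ to a real algebraic $\mathbf H$-variety is almost everywhere constant. Indeed, the orbits of $H$ are locally closed, so by ergodicity the map takes its values in one orbit. By minimality, that orbit is a point. Apply this to the map that sends $x$ to the Lie algebra of its stabiliser. We find that almost all stabilisers have the same identity component $J$, which is normal in $H$.

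\smallskip
\textit{Conclusion.} The normal subgroup $J^\natural$ fixes the centre of $M_0$, and $(M_0,J^\natural)$ has property (C) by Lemma \ref{perm}(c). Proposition \ref{inner} forces $J^\natural$ to be trivial, so $J$ is amenable.

Let $L=H^\natural$ and $I=(J\cap L)^0$. The class of the projective representation $\beta_x$ of $I$ defines an equivariant Borel map $X_0\to H^2(\ik,\R)$. It is constant, and its value is $H$-invariant. By Lemma \ref{perm}(c) and Proposition \ref{solvable}, $M_0$ has a central boundary map for $L$. Now $H^0/L$ is amenable. So is $H/H^0$, because $\Ad(H)$ has finitely many components and the kernel of $\Ad$ is central. By the observation, there is an $H$-equivariant map $X_0\to\Prob(B)$. It extends to a $G$-equivariant map on $X=G\times_HX_0$, as required.
\end{proof}

\begin{corollary}
A connected non-compact simple Lie group satisfies the conditions of Theorem \ref{main} if and only if it is a non-trivial covering of $\SO_0(n,1)$ for some $n\geq2$.
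\end{corollary}

\begin{proof}
By Lemma \ref{factors}, only coverings of $\SO_0(n,1)$ can be admissible. The description of the subalgebras of $\so(n,1)$ used in Lemma \ref{struct} shows that they satisfy (ii), and that every copy of $\sll$ is conjugate to the standard $\so(2,1)$. The map $\pi_1(\SO_0(2,1))\to\pi_1(\SO_0(n,1))$ is onto. So this subalgebra generates $\PSL$ only in the trivial covering.
\end{proof}

\begin{remark}
The conditions of Theorem \ref{main} do not pass to quotients. The group $\SL\times\SL$ is admissible, while its quotient by $(-1,-1)$ contains a diagonal copy of $\PSL$. The semidirect product of the three-dimensional Heisenberg group by $\SL$ is admissible, while its quotient $\R^2\rtimes\SL$ is not.
\end{remark}

\begin{remark}
For connected Lie groups that are not admissible, Theorem \ref{negative} answers the unrestricted weak containment problem in the negative. For admissible groups, our proof needs the type I hypothesis, which makes stabilisers act on the fibres through projective representations. We do not know whether it can be removed, even for $\SL$.
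\end{remark}

\begin{thebibliography}{99}

\bibitem{AEG} S. Adams, G. A. Elliott and T. Giordano, \emph{Amenable actions of groups}, Trans. Amer. Math. Soc. \textbf{344} (1994).

\bibitem{AD87} C. Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. \textbf{279} (1987).

\bibitem{ADR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Bow} L. Bowen, \emph{Equivalence relations that act on bundles of hyperbolic spaces}, Ergodic Theory Dynam. Systems \textbf{38} (2018).

\bibitem{BEW} A. Buss, S. Echterhoff and R. Willett, \emph{Amenability and weak containment for actions of locally compact groups on $C^*$-algebras}, Mem. Amer. Math. Soc. (2024), arXiv:2003.03469.

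\bibitem{CG} S. S. Chen and L. Greenberg, \emph{Hyperbolic spaces}, in Contributions to Analysis, Academic Press, 1974.

\bibitem{CCJJV} P.-A. Cherix, M. Cowling, P. Jolissaint, P. Julg and A. Valette, \emph{Groups with the Haagerup property}, Progr. Math. 197, Birkh\"auser, 2001.

\bibitem{FHM} J. Feldman, P. Hahn and C. C. Moore, \emph{Orbit structure and countable sections for actions of continuous groups}, Adv. Math. \textbf{28} (1978).

\bibitem{Green} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. \textbf{140} (1978).

\bibitem{Hul} A. Hulanicki, \emph{Means and F\o lner condition on locally compact groups}, Studia Math. \textbf{27} (1966).

\bibitem{Kec} A. S. Kechris, \emph{Countable sections for locally compact group actions}, Ergodic Theory Dynam. Systems \textbf{12} (1992).

\bibitem{Mar} G. A. Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR \textbf{272} (1983).

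\bibitem{Mat} M. Matsumura, \emph{A characterization of amenability of group actions on $C^*$-algebras}, J. Operator Theory \textbf{72} (2014).

\bibitem{Puk} L. Puk\'anszky, \emph{The Plancherel formula for the universal covering group of $\mathrm{SL}(R,2)$}, Math. Ann. \textbf{156} (1964).

\bibitem{QS} J. Quigg and J. Spielberg, \emph{Regularity and hyporegularity in $C^*$-dynamical systems}, Houston J. Math. \textbf{18} (1992).

\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{Zim} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
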